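# Agnostic learning in a convex class is governed by Gaussian widths of $e^N$ points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Mendelson bound the excess risk in a convex subgaussian class by fixed points of its Gaussian width. We replace that width by the largest width of a subset of at most $e^N$ points, where $N$ is the sample size, and we assume only fourth moments. We then prove that the improved bound is minimax for every such class, already at constant confidence, up to one logarithm and a constant factor in $N$. For subgaussian classes the logarithm disappears in dimension at most $N$, for ellipsoids, and at low noise. An example shows that it cannot be removed in general.

## 1. Setting and previous results

Let $F\subset L_2(\mu)$ be closed, convex and separable, with diameter $\Delta\in(0,\infty]$. Write $\|\cdot\|$ for the $L_2(\mu)$ norm, $\mathcal H$ for the closed span of $F-F$, and $F(f,r)=\{h\in F:\|h-f\|\le r\}$.

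For $X\sim\mu$ and $Y\in L_2$, let $f^*$ minimize $R(f)=\mathbb E(Y-f(X))^2$ over $F$, and put $\mathcal E(f)=R(f)-R(f^*)$. We consider two models, with $L\ge1$ and $\sigma\ge0$.

- **(SG)** $\|h\|_{\psi_2}\le L\|h\|$ on $F-F$. The admissible targets are all $Y$ with $\|Y-f^*(X)\|_{\psi_2}\le\sigma$.
- **(HT)** The same, with $L_4$ in place of $\psi_2$.

(SG) implies (HT) after multiplying $L$ and $\sigma$ by $2^{1/4}$. Since $F-F$ is convex and symmetric, both norm equivalences extend to $\mathcal H$ by homogeneity and Fatou's lemma.

As in the source paper [LM], a *procedure* maps $N$ independent copies of $(X,Y)$ **into $F$**. It may depend on $F,\mu,\sigma,\delta$. The minimax rate $\mathcal M_N$ is the infimum of those $\varepsilon$ for which some procedure satisfies $\mathbb P(\mathcal E(\hat f)\le\varepsilon)\ge1-\delta$ for every admissible target. Constants $c,C$ depend only on $L$ unless stated otherwise.

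Let $w(T)=\mathbb E\sup_{t\in T}G_t$ be the Gaussian width, and let $\psi(r)=w(\{h\in F-F:\|h\|\le r\})$. Put
$$s_N^*=\inf\{r>0:\sigma\psi(r)\le r^2\sqrt N\},\qquad r_N^*(Q)=\inf\{r>0:\psi(r)\le Qr\sqrt N\}.$$

The best previous results known to me are the following. I cite them from memory.

- **Arbitrary targets.** Theorem A of [LM] shows that, under (SG), empirical risk minimization (ERM) has excess risk at most $C\max\{s_N^*,r_N^*(c)\}^2$. Following Lugosi and Mendelson [LuM], Bartl and Mendelson [BaM] obtained this Gaussian rate under fourth-moment assumptions, given approximate knowledge of the $L_2$ distances.
- **Optimality.** [LM] proves that $s_N^*$ is optimal at exponentially high confidence. At constant confidence its lower bound is an entropy fixed point, which can be polynomially smaller.
- **Independent noise.** For $Y=f(X)+W$ with $f\in F$, Mendelson [M] showed that local entropy determines the rate. See also Neykov [N] for the Gaussian sequence model. These upper bounds do not cover all the targets of Theorem A.
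- **Large classes.** Truncated entropy integrals give upper bounds, with matching lower bounds for particular classes [BiM, RST].

These results do not determine, for a given class, the minimax rate of the problem in Theorem A.

## 2. New results

Call a set *$r$-separated* if its pairwise distances exceed $r$. Define
$$W_N(r)=\sup\{w(S): f\in F,\ S\subset F(f,r),\ |S|\le e^N\},$$
$$H(r)=\sup\{\log|S|: f\in F,\ S\subset F(f,2r)\text{ is $r$-separated}\}.$$
With $u=\log(1/\delta)$ and $\alpha=\sigma\sqrt{u/N}$, put
$$s_N=\inf\{r>0:\sigma W_N(r)\le r^2\sqrt N\},\qquad q_n=\inf\{r>0:H(r)\le n\},\qquad \tau_N=\alpha\min\{\alpha,\Delta\}.$$

**Theorem 1 (upper bound).** In either model, for $e^{-cN}\le\delta\le1/8$,
$$\mathcal M_N\le C\,(q_{cN}^2+s_N^2+\tau_N).$$

Clearly $s_N\le s_N^*$, and Sudakov's inequality gives $q_{cN}\le r_N^*(c')$. Thus Theorem 1 recovers, up to constants, the accuracy and confidence of [LM] and [BaM]. It also gives sharp rates for classes where their bounds are infinite (Section 6).

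For the lower bound, let $\widetilde W_N(r)=\sup w(P_EF(f,r))$. The supremum is over $f\in F$ and orthogonal projections onto subspaces $E\subset\mathcal H$ of dimension at most $N$. Define $\tilde s_N$ like $s_N$, using $\widetilde W_N$. Finally, put
$$\Lambda=\log\big(e+\min\{N,\sigma^2/s_N^2\}\big),$$
with $\Lambda=1$ if $\sigma=0$.

**Theorem 2 (lower bound for every class).** In either model, for $e^{-N}\le\delta\le1/8$,
$$\mathcal M_N\ge c\,(q_{4N}^2+s_N^2/\Lambda+\tau_N).$$
Under (SG), one also has $\mathcal M_N\ge c\,\tilde s_N^2$.

**Corollary 3.** Let $e^{-N}\le\delta\le1/8$ and $\mathcal R_N=q_{4N}^2+s_N^2+\tau_N$. Then
$$\mathcal M_{CN}\le C\mathcal R_N\qquad\text{and}\qquad \mathcal M_N\ge c\mathcal R_N/\Lambda .$$
The factor $\Lambda$ can be omitted in each of these cases:

1. $\sigma^2\le\mathcal R_N$;
2. (SG) holds and $\dim\mathcal H\le N$;
3. (SG) holds and $F$ is an ellipsoid with semiaxes $a_1\ge a_2\ge\cdots$.

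Moreover, if (SG) holds, $F=-F$ and $\dim\mathcal H\le cN$, then
$$\mathcal M_N\asymp (s_N^*)^2+\tau_N. \tag{1}$$

By (1), the rate of Theorem A is minimax at constant confidence for every symmetric convex body of dimension at most $cN$, even when Sudakov's inequality has a gap. This includes the balls $B_p^d$, $d\le cN$, singled out in the concluding remarks of [LM].

**Theorem 4 (the logarithm is needed).** For infinitely many $N$ there is a symmetric convex class of linear functionals of a standard Gaussian vector such that, under (SG) with $\sigma=1$ and $\delta=1/8$,
$$\mathcal M_N\le C s_N^2\,\frac{\log\log N}{\log N}.$$

The principal new ingredients are the lower bounds $s_N^2/\Lambda$ and $\tilde s_N^2$. The bound $\tau_N$ is a standard two-point argument. A lower bound of the type $q_{CN}^2$ appears in [M] for symmetric classes; the proof here needs no symmetry.

The procedure of Theorem 1 is not ERM. It uses the $L_2(\mu)$ geometry of $F$, and I make no claim of computational efficiency. I do not obtain a constant-factor formula for all classes, and Theorem 4 shows that $s_N$ cannot provide one.

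## 3. Preliminaries

We use the following published results.

**(T1) Sudakov's inequality and the maximal inequality** [T]. A finite $r$-separated set satisfies $w(S)\ge cr\sqrt{\log|S|}$. Every finite set satisfies $w(S)\le\max_{h\in S}\|h\|\sqrt{2\log|S|}$. Consequently, if $|S|\le e^n$ and each point of $S$ is within $\eta$ of $V$, then
$$w(S)\le w(V)+\eta\sqrt{2n}. \tag{2}$$

**(T2) Majorizing measure theorem** [T]. A finite subset $V$ of a Hilbert space has subsets $V_i$ with $|V_0|=1$, $|V_i|\le2^{2^i}$ and
$$\max_{v\in V}\sum_{i\ge0}2^{i/2}\operatorname{dist}(v,V_i)\le Cw(V).$$

**(T3) Mean estimation.** For each $x\ge1$, there is an estimator of $\mathbb EZ$ from $N$ copies of any $Z\in L_2$ whose error is at most $C\|Z\|_{L_2}\sqrt{x/N}$ with probability at least $1-e^{-x}$. For $x\le N/16$ use the median of means. For larger $x$ use the estimate $0$.

**(T4) Lower isometry** [O]. Suppose $\|h\|_{L_4}\le L\|h\|$ on a space $E$ of dimension at most $cN$. Then, with probability at least $1-2e^{-cN}$, every $h\in E$ satisfies $N^{-1}\sum_i h(X_i)^2\ge\|h\|^2/2$.

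Convexity and Cauchy–Schwarz give, for $f\in F$,
$$\|f-f^*\|^2\le\mathcal E(f)\le\|f-f^*\|^2+2\sigma\|f-f^*\|. \tag{3}$$

Shrinking $F(f,r)$ towards $f$ shows that $H(r)$, $W_N(r)/r$ and $\widetilde W_N(r)/r$ are nonincreasing. Hence the inequality defining each fixed point holds above it and fails below it. Also, multiplying $\sigma$ or the width by $A\ge1$ multiplies $s_N$ or $\tilde s_N$ by at most $A$.

**Lemma 5.**

- (a) $F(f,r)$ contains a net of cardinality at most $e^N$ and mesh at most $CW_N(r)/\sqrt N$.
- (b) $r\sqrt{\min\{H(r),N\}}\le CW_N(r)$.
- (c) For each $\kappa>0$ there are $c_\kappa,C_\kappa>0$ such that $W_N(\rho)\le\kappa\rho\sqrt N$ whenever $\rho>C_\kappa q_{c_\kappa N}$.
- (d) $s_{N'}\le Cs_N$ for $N'\ge N$.

*Proof.* If $F(f,r)$ contains $\lfloor e^N\rfloor$ points that are $\eta$-separated, then (T1) gives $W_N(r)\ge c\eta\sqrt N$. A maximal separated set at a larger scale therefore proves (a). Part (b) follows from (T1) and $W_N(2r)\le2W_N(r)$.

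Iterating the definition of $H$ covers $F(f,2^mr)$ by at most $e^{mH(r)}$ balls of radius $r$. Their centres may be taken within $2^{m+1}r$ of $f$. By (2),
$$\frac{W_N(2^mr)}{2^mr\sqrt N}\le2\sqrt{2mH(r)/N}+2^{-m}\sqrt2 .$$
Choosing first $m$ and then $c_\kappa$ proves (c).

Finally, (a) and (2) give $W_{N'}(r)/\sqrt{N'}\le CW_N(r)/\sqrt N$, which proves (d). ∎

## 4. Proof of Theorem 1

It suffices to treat (HT). The first step chains robust mean estimators, an idea from [BaM], over the net from Lemma 5.

**Lemma 6 (local step).** For $z\in F$, $\rho>0$ and $x\ge1$, there is a procedure $A_{z,\rho,x}$ with the following property. If $\|z-f^*\|\le2\rho$, then with probability at least $1-e^{-x}$,
$$\mathcal E(A_{z,\rho,x})\le C(\sigma+\rho)\,\frac{W_N(\rho)+\min\{\rho,\Delta\}\sqrt x}{\sqrt N}. \tag{4}$$

*Proof.* Let $V$ be the net of $F(z,2\rho)$ from Lemma 5(a). Then $w(V)\le2W_N(\rho)$. Some $v^*\in V$ is within $\min\{4\rho,CW_N(\rho)/\sqrt N\}$ of $f^*$. By (3), $\mathcal E(v^*)$ is bounded by the right side of (4).

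Take $V_i$ from (T2), with $V_0=\{v_0\}$ and $V_i=V$ for large $i$. Let $i_0\ge1$ be minimal with $2^{i_0}\ge x$. For $i\ge i_0$, let $\pi_iv$ be a nearest point to $v$ in $V_i$, and set $\pi_{i_0-1}v=v_0$.

For $f,h\in V$, Hölder's inequality gives
$$\|(Y-f)^2-(Y-h)^2\|_{L_2}\le\|f-h\|_{L_4}\|2Y-f-h\|_{L_4}\le L\|f-h\|(2\sigma+8L\rho).$$
Estimate each difference $R(\pi_iv)-R(\pi_{i-1}v)$ by (T3) with parameter $2^{i+2}$, using $0$ when the two points coincide. There are at most $2^{2^{i+1}}$ pairs at level $i$. The total failure probability is therefore at most $\sum_{i\ge i_0}e^{-2^{i+1}}\le e^{-x}$.

Summing along each chain estimates $R(v)-R(v_0)$, for all $v\in V$ simultaneously, with error at most
$$\frac{C(\sigma+\rho)}{\sqrt N}\sum_{i\ge i_0}2^{i/2}\|\pi_iv-\pi_{i-1}v\|\le\frac{C(\sigma+\rho)}{\sqrt N}\big(\sqrt x\operatorname{diam}V+w(V)\big).$$
Output a minimizer of these estimates. Its risk exceeds $R(v^*)$ by at most twice this error. ∎

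Since $F$ may be unbounded, we also need a crude starting point.

**Lemma 7.** There is $c_1>0$ such that, if $H(r)\le c_1N$ and $N\ge1/c_1$, some procedure satisfies $\|\tilde f-f^*\|\le e^N(\sigma+r)$ with probability at least $1-3e^{-c_1N}$.

*Proof.* Translate $F$ and $Y$ so that $0\in F$. Put $M=\lfloor2H(r)\rfloor+1$ and $r'=4(M+1)r$. By volume comparison, an $M$-dimensional ball of radius $2r$ contains at least $2^M>e^{H(r)}$ points that are $r$-separated. So $F$ contains no such ball.

We claim that $F$ lies within $r'$ of a subspace $E\subset\mathcal H$ of dimension at most $M$. We use a maximal-simplex argument, which I recall from Perel'man's work on inner and outer radii.

First consider the bounded set $F(0,k)$. If its dimension is less than $M$, let $E_k$ be its span. Otherwise choose an $M$-simplex in it whose volume is at least half the supremum of such volumes. If its heights are $h_0,\dots,h_M$, its inradius is $(\sum_i1/h_i)^{-1}<2r$. Hence some $h_i<2(M+1)r$. By near-maximality, every point of $F(0,k)$ is within $2h_i\le r'$ of the affine hull of the corresponding facet. Let $E_k$ be the span of that facet.

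Pass to a subsequence along which orthonormal bases of $E_k$, padded with zeros, converge weakly to $e_1,\dots,e_M$. Then $P_{E_k}f$ converges weakly to $\sum_i\langle f,e_i\rangle e_i$. Weak lower semicontinuity of the norm proves the claim with $E=\operatorname{span}(e_i)$.

Let $e^*=P_Ef^*$, and let $\hat e$ be a least squares estimator in $E$. Write $\|\cdot\|_N$ for the empirical norm. By the projection property and Markov's inequality, with probability at least $1-e^{-N}$,
$$\|\hat e-e^*\|_N\le\|Y-e^*\|_N\le e^{N/2}(\sigma+r').$$
On the event in (T4), it follows that
$$\|\hat e-f^*\|\le\sqrt2e^{N/2}(\sigma+r')+r'\le e^N(\sigma+r),$$
provided $c_1$ is small. Let $\tilde f$ be the metric projection of $\hat e$ onto $F$. ∎

**Parameters.** Choose a small $\kappa$, then a small $c$ and a large $A$, all depending only on $L$. Since $\log8\le u\le cN$, we have $N\ge1/c$. Fix
$$r>A(q_{cN}+s_N+\sqrt{\tau_N}).$$
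For $0\le j\le J=3N$, put
$$\rho_j=2^jr,\qquad u_j=u+2\log(j+3),\qquad x_j=H(\rho_j)+u_j.$$

Lemma 5(b) gives $\rho_j\sqrt{H(\rho_j)}\le CW_N(\rho_j)$. Lemma 5(c) and the inequality $\rho_j/A>s_N$ give
$$(\sigma+\rho_j)W_N(\rho_j)/\sqrt N\le(A^{-1}+\kappa)\rho_j^2.$$
Moreover, $u_j\le\kappa^2N$, $u_j\le4^{j+1}u$ and $\alpha\min\{r,\Delta\}\le r^2/A$. Hence
$$(\sigma+\rho_j)\min\{\rho_j,\Delta\}\sqrt{u_j/N}\le(2A^{-1}+\kappa)\rho_j^2.$$
The right side of (4) at $(\rho_j,x_j)$ is therefore at most $\rho_j^2/4$.

**The procedure.** We localize successively, as in [N]. Fix a maximal $\rho_j$-separated set $U_j\subset F$ for each $j$. Start from the output $\hat f_J=\tilde f$ of Lemma 7. Given $\hat f_j$, choose $z\in U_j$ within $\rho_j$ of it and set $\hat f_{j-1}=A_{z,\rho_j,x_j}$. Return $\hat f_{-1}$. All steps use the same sample.

**Analysis.** The deterministic set $U_j\cap F(f^*,2\rho_j)$ has at most $e^{H(\rho_j)}$ points. Consider the event that Lemma 7 succeeds and that (4) holds for every $j$ and every $z$ in this set. Its complement has probability at most
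$$3e^{-c_1N}+\sum_je^{-u_j}\le\delta .$$

On this event, $\|\hat f_J-f^*\|\le\rho_J$. This is trivial if $r\ge\Delta$. Otherwise $r\ge\alpha\ge\sigma/\sqrt N$, so $e^N(\sigma+r)\le8^Nr$.

If $\|\hat f_j-f^*\|\le\rho_j$, the chosen $z$ lies in $F(f^*,2\rho_j)$. Then $\mathcal E(\hat f_{j-1})\le\rho_j^2/4$, and (3) gives $\|\hat f_{j-1}-f^*\|\le\rho_j/2$. By induction, $\mathcal E(\hat f_{-1})\le r^2/4$. ∎

## 5. Proof of Theorem 2

Fix a procedure $\hat f$ with accuracy $\varepsilon$ and confidence $1-\delta\ge7/8$. Write $D$ for the sample and $I$ for mutual information. All priors below are finite-dimensional.

### 5.1 The noise-free term

We use a self-similar prior. Geometric superpositions of codewords were used for sparse recovery in [DIPW].

Let $0<r<q_{4N}$. There is a finite $r$-separated set $S\subset F(f_0,2r)$ with $\log|S|>4N$. Let $V_0,V_1,\dots$ be independent and uniform on $S$, and put
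$$\lambda=\tfrac1{16},\qquad f=(1-\lambda)\sum_{k\ge0}\lambda^kV_k\in F,\qquad Y=f(X).$$
This target is admissible for every $\sigma\ge0$, and $\|f-V_0\|\le4\lambda r=r/4$.

Suppose $\varepsilon\le r^2/16$. On success, $\|\hat f-V_0\|\le r/2$, which identifies $V_0$. Fano's inequality gives
$$I(V_0;D)\ge\tfrac78\cdot4N-\log2>N\log16. \tag{5}$$

Now condition on the design. The bounded random vector $y=(f(X_i))_{i\le N}$ satisfies
$$y=(1-\lambda)(V_0(X_i))_{i\le N}+\lambda y',$$
where $y'$ has the law of $y$ and is independent of $V_0$. Let $g$ be an independent standard Gaussian vector, and let $\operatorname{Ent}$ denote differential entropy. For $\eta>0$,
$$\begin{aligned}I(V_0;y+\eta g)&=\operatorname{Ent}(y+\eta g)-\operatorname{Ent}(\lambda y'+\eta g)\\&=\operatorname{Ent}(y+\eta g)-\operatorname{Ent}(y+16\eta g)+N\log16\ \le\ N\log16,\end{aligned}$$
because adding independent noise cannot decrease entropy.

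Mutual information is lower semicontinuous under weak convergence, so the bound also holds at $\eta=0$. Averaging over the design contradicts (5). Hence $\varepsilon\ge q_{4N}^2/16$.

### 5.2 Misspecified targets and the confidence term

From now on assume $\sigma>0$. For $f_0\in F$ and $\theta\in\mathcal H$, let $P_\theta$ be the law of the sample when
$$Y=f_0(X)+\theta(X)+\nu g,\qquad \nu=\sigma/4,$$
where $g$ is an independent standard Gaussian variable. Then
$$\operatorname{KL}(P_\theta\|P_{\theta'})=N\|\theta-\theta'\|^2/(2\nu^2).$$
Since $\|f_0+\theta-f^*\|\le\|\theta\|$, the target is admissible in either model whenever $\|\theta\|\le\sigma/(2L)$.

Define
$$\ell_t(\theta)=2\langle\theta,t\rangle-\|t\|^2,\qquad \Psi(\theta)=\sup_{t\in F-f_0}\ell_t(\theta),\qquad\hat t=\hat f-f_0.$$
The excess risk equals $\Psi(\theta)-\ell_{\hat t}(\theta)$.

The function $\Psi$ is convex. The function $\omega(x)=\min\{x,2\Delta\sqrt x\}$ is increasing, concave and subadditive. We have
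$$0\le\Psi(\theta)\le\omega(\|\theta\|^2),\qquad \Psi(\lambda\theta)\le\max\{\lambda,\lambda^2\}\Psi(\theta)\quad(\lambda\ge0). \tag{6}$$
The last inequality follows from convexity when $\lambda\le1$, and from $\ell_t(\lambda\theta)=\lambda^2\ell_{t/\lambda}(\theta)$ when $\lambda\ge1$.

Put $a=\alpha/(10L)$ and $a'=\min\{a,\Delta/4\}$. Choose $f_0$ and a unit vector $e$ with $f_0\pm a'e\in F$. The parameters $\pm ae$ are admissible. For any output, their two excess risks sum to at least $\Psi(ae)+\Psi(-ae)\ge2aa'$.

If $\varepsilon<aa'$, the two success events are disjoint. The divergence between the two laws is less than $u/3$. The Bretagnolle–Huber inequality $P(B^c)+Q(B)\ge\frac12e^{-\operatorname{KL}(P\|Q)}$ then gives $2\delta>\frac12\delta^{1/3}$, which is false for $\delta\le1/8$. Thus $\varepsilon\ge c\tau_N$.

For the rest of the proof, set
$$\beta=\frac1{50L},\qquad b=\frac{\beta\sigma}{\sqrt N}.$$
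Since $b\le\alpha$, we have shown that
$$\omega(4b^2)\le4\tau_N\le C\varepsilon. \tag{7}$$

### 5.3 The main term: iterating posterior means

The idea is that an accurate procedure lets us roughly halve the second moment of a prior while losing only $\varepsilon$ in $\mathbb E\Psi$. After $O(\Lambda)$ repetitions, almost nothing is left.

Call a finite-dimensional random vector $\theta\in\mathcal H$ *good* if $\|\theta\|\le\sigma/(2L)$ almost surely and
$$\mathbb Ee^{\langle\theta,h\rangle}\le e^{b^2\|h\|^2/2}\qquad\text{for all }h\in\mathcal H.$$
Let $\pi$ be its law, and let $\pi'$ be any law with mean $m$. The variational formula for relative entropy gives
$$\operatorname{KL}(\pi'\|\pi)\ge\sup_h\big(\langle m,h\rangle-b^2\|h\|^2/2\big)=\|m\|^2/(2b^2).$$
Applying this to conditional laws, as in [RZ], gives for every observation $O$
$$\mathbb E\|\mathbb E[\theta\mid O]\|^2\le2b^2I(\theta;O). \tag{8}$$

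**Lemma 8.** For every good $\theta$ there is a good $\theta^+$ with
$$\mathbb E\Psi(\theta^+)\ge\mathbb E\Psi(\theta)-\varepsilon,\qquad \mathbb E\|\theta^+\|^2\le\tfrac12\mathbb E\|\theta\|^2+2b^2.$$

*Proof.* Given $\theta$, draw $D\sim P_\theta$. Let $B=\{\Psi(\theta)-\ell_{\hat t}(\theta)\le\varepsilon\}$, so that $\mathbb P(B^c\mid\theta)\le1/8$. Define
$$m=\mathbb E[\theta\mid D,1_B],\qquad \theta^+=m1_B+\theta1_{B^c}.$$
The almost sure norm bound is preserved. Conditional Jensen gives $\mathbb Ee^{\langle\theta^+,h\rangle}\le\mathbb Ee^{\langle\theta,h\rangle}$. So $\theta^+$ is good.

The vector $\hat t$ is a function of $D$, lies in $F-f_0$, and is bounded on $B$. Since $\ell_t$ is affine,
$$\mathbb E1_B\Psi(m)\ge\mathbb E1_B\ell_{\hat t}(m)=\mathbb E1_B\ell_{\hat t}(\theta)\ge\mathbb E1_B\Psi(\theta)-\varepsilon .$$
Adding $\mathbb E1_{B^c}\Psi(\theta)$ proves the first claim.

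For the second claim, note that
$$I(\theta;D,1_B)\le\mathbb E\operatorname{KL}(P_\theta\|P_0)+\log2=\frac{N\,\mathbb E\|\theta\|^2}{2\nu^2}+\log2 .$$
By (8),
$$\mathbb E\|\theta^+\|^2\le\mathbb E\|m\|^2+\tfrac18\mathbb E\|\theta\|^2\le(16\beta^2+\tfrac18)\mathbb E\|\theta\|^2+2b^2.\qquad∎$$

**Lemma 9.** For a suitable $f_0$, there is a good $\theta_0$ with $\|\theta_0\|^2\le12Nb^2$ and $\mathbb E\Psi(\theta_0)\ge\beta^2s_N^2/16$.

*Proof.* Let $r=s_N/2$. There are $f_0\in F$ and $S\subset F(f_0,r)-f_0$ with $|S|\le e^N$ and $w(S)>r^2\sqrt N/\sigma$.

Let $g$ be a standard Gaussian vector in $\operatorname{span}S$. Let $t^*$ maximize $\langle g,t\rangle$ over $S$, and put $p_t=\mathbb P(t^*=t)$. The variational inequality above, applied to $g$, shows that every event $B$ of positive probability satisfies
$$\|\mathbb E[g\mid B]\|^2\le2\log(1/\mathbb P(B)). \tag{9}$$

Set $\tilde t=t^*$ if $p_{t^*}\ge e^{-6N}$. Otherwise let $\tilde t$ be a fixed most likely value of $t^*$. Every value of $\tilde t$ then has probability at least $e^{-6N}$. By (9), $Z=\mathbb E[g\mid\tilde t]$ satisfies $\|Z\|^2\le12N$. Together with Jensen's inequality, this shows that $\theta_0=bZ$ is good.

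We use (9) again, along with $p\sqrt{2\log(1/p)}\le\sqrt p$ and $\operatorname{diam}S\le\sqrt{2\pi}\,w(S)$:
$$\mathbb E\langle Z,\tilde t\rangle=\mathbb E\langle g,\tilde t\rangle\ge w(S)-\operatorname{diam}(S)\sum_{p_t<e^{-6N}}\sqrt{p_t}\ \ge\ w(S)-e^{-2N}\operatorname{diam}S\ \ge\ \frac{w(S)}2.$$
Since $\beta\tilde t/2\in F-f_0$,
$$\mathbb E\Psi(\theta_0)\ge\mathbb E\ell_{\beta\tilde t/2}(bZ)\ge\frac{\beta b\,w(S)}2-\frac{\beta^2r^2}4\ge\frac{\beta^2r^2}4.\qquad∎$$

Apply Lemma 8 $k$ times, starting from $\theta_0$. We obtain good vectors $\theta_k$ with
$$\frac{\beta^2s_N^2}{16}\le k\varepsilon+\mathbb E\Psi(\theta_k),\qquad \mathbb E\|\theta_k\|^2\le12\cdot2^{-k}Nb^2+4b^2. \tag{10}$$

Take the least $k\ge1$ with $2^k\ge\min\{3N,384\sigma^2/s_N^2\}$. Then $k\le C\Lambda$, and $12\cdot2^{-k}Nb^2\le\max\{4b^2,\beta^2s_N^2/32\}$. By (6), (7) and the properties of $\omega$,
$$\mathbb E\Psi(\theta_k)\le\beta^2s_N^2/32+C\varepsilon.$$
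Substituting in (10) gives $\varepsilon\ge cs_N^2/\Lambda$.

### 5.4 The bound without a logarithm

Assume (SG), and let $0<r<\tilde s_N$. Choose $f_0$ and $E$, with $d=\dim E\le N$, such that $w(P_EF(f_0,r))>r^2\sqrt N/\sigma$.

Let $\theta=bg$, where $g$ is standard Gaussian in $E$, and put $\Phi=\mathbb E\Psi(\theta)<\infty$. Testing $\Psi$ on $\beta(F(f_0,r)-f_0)$ gives
$$\Phi\ge2\beta^2r^2-\beta^2r^2=\beta^2r^2.$$
It remains to prove $\Phi\le C\varepsilon$.

*Inadmissible parameters contribute little.* Put $\varrho=\|g\|$ and $x=\sqrt N/(2L\beta)$, so that $\theta$ is admissible when $\varrho\le x$. By (6), $\mathbb E[\Psi(\theta)\mid\varrho]/\varrho^2$ is nonincreasing in $\varrho$. Chebyshev's association inequality, for the law of $\varrho$ weighted by $\varrho^2$, gives
$$\frac{\mathbb E\Psi(\theta)1_{\varrho>x}}{\Phi}\le\frac{\mathbb E\varrho^21_{\varrho>x}}{\mathbb E\varrho^2}\le\frac{d+2}{x^2}\le\frac18.$$
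With $B$ the success event as in Lemma 8, it follows that
$$\tfrac34\Phi\le\mathbb E1_B\Psi(\theta)\le\varepsilon+\mathbb E(\ell_{\hat t}(\theta))_+. \tag{11}$$

*The posterior.* Define $\Gamma:E\to\mathbb R^N$ by $\Gamma h=(h(X_i))_i$, and put $Q=b^2\Gamma^*\Gamma/\nu^2$. The posterior is Gaussian with covariance $b^2(\mathrm{Id}+Q)^{-1}$. Given the design, its mean $\bar\theta$ is centred Gaussian with covariance $b^2Q(\mathrm{Id}+Q)^{-1}$.

Let $\zeta=\langle\theta-\bar\theta,\hat t/\|\hat t\|\rangle$, with $\zeta=0$ if $\hat t=0$. Then $\mathbb E\zeta^2\le b^2$, and
$$\ell_{\hat t}(\theta)=\tfrac12\ell_{\hat t}(2\bar\theta)+2\|\hat t\|\zeta-\tfrac12\|\hat t\|^2\le\tfrac12\Psi(2\bar\theta)+2\omega(\zeta^2). \tag{12}$$

*The posterior mean is small.* For a unit vector $h\in E$, (SG) gives $\mathbb E\exp(|\Gamma h|^2/L^2)\le2^N$. A $1/2$-net of the unit sphere with at most $5^N$ points therefore gives
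$$\mathbb E\|\Gamma\|^2\le4L^2N\log10\le10L^2N.$$
So $\lambda=2b\|\Gamma\|/\nu$ satisfies $\mathbb E\lambda^2\le0.26$.

Given the design, the covariance of $2\bar\theta$ is at most $\lambda^2b^2\,\mathrm{Id}$. Adding an independent centred Gaussian vector cannot decrease the mean of a convex function. Together with (6), this gives
$$\mathbb E\Psi(2\bar\theta)\le\mathbb E(\lambda+\lambda^2)\,\Phi\le\Phi.$$

Now (11), (12) and (7) yield $\frac34\Phi\le\frac12\Phi+C\varepsilon$. This completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 3, and examples

The two general inequalities follow from Theorems 1 and 2 and Lemma 5(d).

In case 1, either $s_N^2\le\mathcal R_N/2$ and the other terms dominate, or $\Lambda\le\log(e+2)$.

In case 2, take $E=\mathcal H$. Then $\widetilde W_N\ge W_N$, so $\tilde s_N\ge s_N$.

For (1), a volume bound gives $H\le(\log5)\dim\mathcal H$, so the term $q_{cN}$ in Theorem 1 vanishes. Symmetry gives $\psi\le2\widetilde W_N$. Hence $s_N\le s_N^*\le2\tilde s_N$, and (1) follows.

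In case 3, write $F=\{\sum t_i\phi_i:\sum t_i^2/a_i^2\le1\}$ with $(\phi_i)$ orthonormal, and put
$$\Sigma(r)^2=\sum_{i\le N}\min\{a_i,r\}^2.$$
Every $t\in F(f,r)-f$ satisfies $\sum t_i^2/\min\{a_i,r\}^2\le5$. Projecting onto the first $N$ coordinates and using (2) gives
$$W_N(r)\le\sqrt5\big(\Sigma(r)+\sqrt{2N}\min\{a_{N+1},r\}\big)\le6\Sigma(r).$$
Conversely, $F(0,r)$ contains the ellipsoid with semiaxes $\min\{a_i,r\}$, $i\le N$. So $\widetilde W_N(r)\ge\sqrt{2/\pi}\,\Sigma(r)$, and $s_N\le C\tilde s_N$. ∎

For ellipsoids we also have
$$q_n\le4a_{\lfloor n/3\rfloor+1}. \tag{13}$$
Indeed, if $r\ge4a_{k+1}$, an $r$-separated set projects to an $r/2$-separated set in the first $k$ coordinates. Hence $H(r)\le k\log9$.

In the next two examples, assume (SG), $\sigma=1$ and $\delta=1/8$. Constants may depend on the class.

**Example A.** For the ellipsoid with $a_i=i^{-\gamma}$, the estimates above give
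$$\mathcal M_N\asymp\begin{cases}N^{-2\gamma/(2\gamma+1)},&\gamma>1/2,\\ \sqrt{(\log N)/N},&\gamma=1/2,\\ N^{-\gamma},&0<\gamma<1/2.\end{cases}$$
For $\gamma\le1/2$ we have $\psi\equiv\infty$, so the Gaussian bounds of [LM] and [BaM] say nothing. The entropy lower bound is only $N^{-2\gamma/(2\gamma+1)}$. At $\gamma=1/2$, the truncated entropy integral gives $(\log N)/\sqrt N$, which is also not sharp.

**Example B.** Suppose the logarithm of the $\eta$-covering number of $F$ is of order $\eta^{-p}$ as $\eta\to0$, with $p>2$. Then $\mathcal M_N\asymp N^{-1/p}$ for *every* such convex class.

For the upper bound, Dudley's inequality on an $\eta$-net and (2) give $W_N\le C\eta^{1-p/2}+\eta\sqrt{2N}$. Hence $s_N^2\le CN^{-1/p}$. Also $q_{cN}\le CN^{-1/p}$, and Theorem 1 applies.

For the lower bound, the iterated covering in Lemma 5(c), with a large fixed $m$, shows that $H(\eta)\ge c\eta^{-p}$. Lemma 5(b) at $r=N^{-1/p}$ then gives $s_N^2\ge cN^{-1/p}$. Now apply Dudley's inequality to the subgaussian vector $\theta_k$ in (10), on a net of mesh $AN^{-1/p}$:
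$$\mathbb E\Psi(\theta_k)\le CN^{-1/p}\big(A^{1-p/2}+A\sqrt{2^{-k}+1/N}\big).$$
Choose first $A$ and then $k$ to be large constants. For large $N$, (10) gives $\varepsilon\ge cN^{-1/p}$.

**Remark (ERM does not satisfy Theorem 1).** Take a standard Gaussian design in $\mathbb R^d$, $\sigma=0$, and semiaxes $(1,a,\dots,a)$. Fix $a$ small and $N$ large. By (13), Theorem 1 gives $\|\hat f-f^*\|\le Ca$ with probability at least $7/8$.

As $d\to\infty$, the least singular value of the last $d-1$ design columns tends to infinity in probability. So, with probability tending to one uniformly in $f^*$, the data have interpolants in $F$ with first coordinates $1/2$ and $-1/2$. One of these empirical minimizers has error at least $1/2$.

The same example shows that Theorem C of [LM] fails as stated for random design; its proof lets the target depend on the sample. That theorem is not used here.

## 7. Proof of Theorem 4

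**The class.** Let $m$ be a large integer, $n_k=m^{6(k+1)}$ for $0\le k\le m$, and $N=3n_m$. Then $m\asymp\log N/\log\log N$.

Build a tree of depth $m$. Each node $v$ at depth $k-1$ has its own block of $n_k$ coordinates. Its children are indexed by $x\in\{\pm1\}^{n_k}$, and the edge to child $x$ carries the vector $x/n_k$ in that block.

Let $T$ be the set of sums of edge vectors along root-to-leaf paths. Let $F=N^{-1/2}\operatorname{conv}(T\cup-T)$, acting on a standard Gaussian vector $X$.

We have $|T|\le e^N$, and $\|t\|^2\le2/n_1$ on $T$. Choosing signs greedily down the tree gives $w(T)\ge m\sqrt{2/\pi}$. Hence $s_N^2\ge m/(2N)$. It suffices to prove $\mathcal M_N\le C/N$.

**Reduction.** Admissible targets satisfy $\|Y\|_{\psi_2}\le2$. Put $\vartheta=\sqrt N\,\mathbb E[YX]$, so that $\|\vartheta\|^2\le4N$. Given an estimate $\hat\vartheta$, maximize $2N^{-1/2}\langle\hat\vartheta,t\rangle-\|t\|^2$ over $F$. The excess risk of the maximizer is at most
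$$\frac4N\max_{t\in T}|\langle\hat\vartheta-\vartheta,t\rangle|.$$
We construct $\hat\vartheta$ so that this maximum is at most $C$.

**The estimator.** Split the sample into three equal parts. Write $\sqrt N$ times their empirical means of $YX$ as $\vartheta+z^i$, $i=1,2,3$. Bernstein's inequality gives, for fixed $h$ and $1\le x\le N$,
$$\mathbb P\big(|\langle z^i,h\rangle|>C\|h\|\sqrt x\big)\le2e^{-x}. \tag{14}$$

A subscript $v$ denotes restriction to the block of $v$. For $v$ at depth $k-1$, put
$$x_v=\frac{\|\vartheta_v\|}{\sqrt{n_k}},\qquad Q_v=\frac{\langle\vartheta_v+z^1_v,\ \vartheta_v+z_v^2\rangle}{n_k}.$$
There are at most $e^{2n_{k-1}}$ such nodes. With probability tending to one as $m\to\infty$, all nodes satisfy
$$\|z^i_v\|\le C\sqrt{n_k},\qquad |Q_v-x_v^2|\le Cm^{-3}(x_v+1). \tag{15}$$
For the first bound, apply (14) with $x=3n_k$ on a $1/2$-net of each block's unit sphere. For the second, apply it with $x=3n_{k-1}$ to $\langle z^1,\vartheta_v\rangle$ and, conditionally on $z^1$, to $\langle z^2,\vartheta_v+z_v^1\rangle$.

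Call $v$ *active* if $Q_v>m^{-2}$. By (15), inactive nodes have $x_v\le2/m$. Active nodes have $x_v\ge1/(2m)$, and hence $\|\vartheta_v\|\ge1$. So there are at most $4N$ active nodes. Set $\hat\vartheta_v=\vartheta_v+z_v^3$ on active blocks and $\hat\vartheta_v=0$ elsewhere.

**The error along a path.** There are three contributions to $|\langle\hat\vartheta-\vartheta,t\rangle|$.

- The inactive blocks contribute at most $m\cdot(2/m)=2$.
- The deepest active block $v$, if there is one, contributes at most $C$, by (15).
- The remaining active blocks contribute $|\langle z^3,h_v\rangle|$, where $h_v$ is the sum of the path's edge vectors at the active strict ancestors of $v$.

The vector $h_v$ depends only on $v$ and the first two parts of the sample, and $\|h_v\|^2\le2/n_1$. Apply (14), conditionally on those two parts, to these at most $4N$ vectors. With probability tending to one, the third contribution is at most $C\sqrt{(\log N)/n_1}\le C$ for all paths simultaneously.

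Thus $\mathcal M_N\le C/N\le Cs_N^2/m$. ∎

## References

- [BaM] D. Bartl, S. Mendelson, *Do we really need the Rademacher complexities?* and *Uniform mean estimation via generic chaining*, preprints, 2025.
- [BiM] L. Birgé, P. Massart, *Rates of convergence for minimum contrast estimators*, Probab. Theory Related Fields, 1993.
- [DIPW] K. Do Ba, P. Indyk, E. Price, D. Woodruff, *Lower bounds for sparse recovery*, SODA, 2010.
- [LM] G. Lecué, S. Mendelson, *Learning subgaussian classes: upper and minimax bounds*, arXiv, 2013.
- [LuM] G. Lugosi, S. Mendelson, *Risk minimization by median-of-means tournaments*, J. Eur. Math. Soc., 2020.
- [M] S. Mendelson, *"Local" vs. "global" parameters: breaking the Gaussian complexity barrier*, Ann. Statist., 2017.
- [N] M. Neykov, *On the minimax rate of the Gaussian sequence model under bounded convex constraints*, IEEE Trans. Inform. Theory, 2023.
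- [O] R. I. Oliveira, *The lower tail of random quadratic forms with applications to ordinary least squares*, Probab. Theory Related Fields, 2016.
- [RST] A. Rakhlin, K. Sridharan, A. Tsybakov, *Empirical entropy, minimax regret and minimax risk*, Bernoulli, 2017.
- [RZ] D. Russo, J. Zou, *Controlling bias in adaptive data analysis using information theory*, AISTATS, 2016.
- [T] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014.
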